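# A short proof that regular series-parallel grammars have exponential-size recognizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bozga, Iosif and Zuleger proved that the language of a regular grammar of size $N$ for series-parallel graphs is recognized by an algebra with $2^{O(N^9)}$ elements. We give a short, self-contained proof. Its combinatorial core is one application of Hall's marriage theorem, and it needs no normal form for grammars. It yields the better bound $2^{O(N^3)}$. We also show that $2^{\Omega(N^{5/2})}$ elements can be necessary.

## 1. Introduction

Regular grammars generate exactly the recognizable sets of series-parallel graphs [1]. Such a grammar has two sets $P$ and $S$ of nonterminals and a set $R$ of rules. Let $N$ be its size and $\theta$ the largest size of a right-hand side. Full definitions are in Section 2.

**Previous results.** Bozga, Iosif and Zuleger first built a recognizer of doubly exponential size [1]. The best known bound is the main theorem of their later paper [2, Theorem 2 and Corollary 1], which gives a recognizer with

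$$2^{O(|P|\,|S|^3|R|^3\theta^2)}\le 2^{O(N^9)} \tag{1}$$

elements. They deduce that intersection and inclusion are EXPTIME-complete. They also give grammars with $O(n\log n)$ rules that need $2^{n^2}$ elements.

I know of no other proof of (1). The proof in [2] transforms the grammar twice and then verifies a homomorphism in seven cases. Its main part is a cut-off for products of sums of variables, obtained through seven lemmas. These use auxiliary threshold variables, a matroid exchange property and several changes of variables.

**What is new.** We give a much shorter proof of a stronger statement.

**Theorem 1.** *The language of a regular grammar is recognized by an algebra with at most $2^{(|R|+2)N^2}$ elements. The algebra and its accepting set can be computed in time $2^{O(|R|N^2)}$.*

Since $|R|\le N\le |R|(\theta+1)$, the size is both $2^{O(|R|^3\theta^2)}$ and $2^{O(N^3)}$. Thus the factor $|P|\,|S|^3$ disappears from (1). There are two simplifications.

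- One direct argument replaces the seven cut-off lemmas (Section 3). It finds factors that, after rescaling, multiply to a whole submonoid. Some of them are then redundant.
- Every graph receives both a serial and a parallel invariant, each multiplicative by definition (Section 4). This removes the case analysis. The invariants are read directly from the given rules.

Section 5 proves (1) for the particular algebra defined in [2] as well, and recovers the EXPTIME upper bounds. Section 6, which the proof does not use, improves the lower bound.

**Credit.** Three ideas come from [2]: describing parallel composition by periodic and nilpotent variables, counting products through a cut-off, and grouping factors by a common periodic variable. The cut-off in [2] has the same order as ours; our better exponent comes from charging each variable to the rules that create it. The serial invariant is the classical transition relation of a word automaton, also used in [1, 2]. Applying Hall's theorem to a minimal tight set is a standard device of matching theory, familiar from crown decompositions and the expansion lemma [4, Chapter 2].

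## 2. Definitions

*SP-graphs* are edge-labelled directed multigraphs with a source and a target, taken up to isomorphism. They are built from single edges $a\in\Sigma$ by two operations. The serial composition $G\circ H$ identifies the target of $G$ with the source of $H$. The parallel composition $G\parallel H$ identifies the two sources and the two targets. Call a graph *serial* if it has the form $G\circ H$, and *parallel* if it has the form $G\parallel H$.

We use the standard decomposition of SP-graphs (see [3, Section 6]). Every SP-graph $G$ is exactly one of the following: an edge, serial, or parallel. Moreover:

- $G$ is uniquely $H_1\circ\dots\circ H_k$ with $k\ge1$ and no $H_i$ serial. These are its *serial components*.
- $G$ is uniquely, up to order, $H_1\parallel\dots\parallel H_k$ with $k\ge1$ and no $H_i$ parallel. These are its *parallel components*.

A finite algebra with operations $\circ,\parallel$ and constants $a\in\Sigma$ *recognizes* a set $L$ of SP-graphs if $L=h^{-1}(F)$ for a homomorphism $h$ into the algebra and some *accepting set* $F$.

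A *regular grammar* has nonterminals $P\uplus S$, some of which are axioms. Its rules have the following forms, where $p\in P$, $s,s_i\in S$, $y\in P\cup S$ and $a\in\Sigma$:

- *pumping rules* $p\to p\parallel s^{\ell}$, where $s^\ell$ stands for $\ell\ge1$ parallel copies of $s$;
- *base rules* $p\to s_1\parallel\dots\parallel s_k$ with $k\ge2$ (repetitions allowed), and $p\to a$;
- rules $s\to p\circ y$ and $s\to a$.

Let $L(y)$ be the set of graphs derived from $y$, and put $L(a)=\{a\}$ for $a\in\Sigma$. The language of the grammar is the union of $L(y)$ over the axioms $y$. By the form of the rules, **no graph in $L(p)$ is serial, and no graph in $L(s)$ is parallel.**

The size $N$ is the total number of occurrences of nonterminals, letters and operators in the rules. As in [2], $s^\ell$ is written out in full. Let $N_p$ be the total size of the rules with left-hand side $p$.

## 3. The cut-off lemma

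For subsets $A,B$ of a monoid, write $AB=\{ab:a\in A,\ b\in B\}$. An empty product of subsets is $\{1\}$.

We use Hall's theorem [5]: a finite bipartite graph has a matching covering one side $I$ if every $J\subseteq I$ has at least $|J|$ neighbours.

**Lemma 2.** *Let $X$ be a finite subset of a commutative monoid with zero. Suppose each $x\in X$ has an integer $q_x\ge1$ with $x^{q_x}\in\{0,1\}$, and let $w\ge\sum_{x\in X}q_x$ be a positive integer. Then every product $A_1\cdots A_k$ of subsets of $X$ equals the product of at most $w^2$ of its factors. In particular, there are at most $2^{(|X|+1)w^2}$ distinct such products.*

*Proof.* The count follows from the first claim, since there are at most $(2^{|X|}+1)^{w^2}$ sequences of at most $w^2$ subsets. For the first claim, suppose $k>w^2$. It suffices to delete some factors without changing the product. If a factor is empty, keep only that one. So assume that all factors are nonempty.

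Call $x$ *periodic* if $x^{q_x}=1$, and *nilpotent* otherwise. Choose a *pivot* in each $A_i$, periodic if possible. Since $k>\sum_x q_xw$, some $u\in X$ is the pivot of more than $q_uw$ factors. Let $K$ be the set of their indices.

Suppose $u$ is nilpotent. Then these factors contain only nilpotent elements. A product of $w$ nilpotent elements of $X$ contains some $x$ at least $q_x$ times, so it is $0$. Hence any $w$ of these factors have product $\{0\}$, and so does the whole sequence. Keep only those $w$ factors.

From now on $u$ is periodic, and hence invertible.

*Step 1: find blocks.* For $J\subseteq K$ put

$$X_J=\bigcup_{i\in J}A_i,\qquad c(J)=\sum_{x\in X_J}q_uq_x .$$

Since $|K|>q_uw\ge c(K)$, there is an inclusion-minimal nonempty $I\subseteq K$ with $|I|\ge c(I)$. In fact $|I|=c(I)$: otherwise $|I|>c(I)\ge1$, and we could remove any one index. By minimality, $|J|\le c(J)$ for all $J\subseteq I$.

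Take $q_uq_x$ copies of each $x\in X_I$, and join each $i\in I$ to all copies of the elements of $A_i$. A set $J\subseteq I$ has $c(J)$ neighbours, so Hall's theorem gives a perfect matching. Thus $I$ splits into disjoint blocks $I_x$, one for each $x\in X_I$, such that

$$|I_x|=q_uq_x\qquad\text{and}\qquad x\in A_i\ \text{ for all } i\in I_x .$$

*Step 2: delete the block $I_u$.* Let $D$ be the submonoid generated by the elements $u^{-1}x$ with $x\in X_I\setminus\{u\}$. For $i\in I$ put $B_i=u^{-1}A_i$. Then $1\in B_i\subseteq D$.

Consider a generator $y=u^{-1}x$ of $D$. Since $y^{q_uq_x}\in\{0,1\}$, every power of $y$ equals $y^e$ for some $0\le e\le|I_x|$. This power lies in $\prod_{i\in I_x}B_i$: choose $y$ from $e$ factors and $1$ from the others. The blocks are disjoint and the monoid is commutative, so

$$D\ \subseteq\prod_{i\in I\setminus I_u}B_i\ \subseteq\ \prod_{i\in I}B_i\ \subseteq\ D .$$

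Finally, $u^{|I_u|}=1$ because $|I_u|=q_u^2$. Therefore

$$\prod_{i\in I}A_i=u^{|I|}D=u^{|I\setminus I_u|}D=\prod_{i\in I\setminus I_u}A_i ,$$

and the factors indexed by $I_u$ can be deleted. ∎

**Remark.** Hall's theorem only saves a factor $|X|$ in the cut-off. If $k>|X|w^2$, we may take $|K|>|X|q_uw$. While some $x$ lies in at least one but fewer than $q_uw$ of the factors indexed by $K$, remove their indices from $K$. Each $x$ causes at most one removal, so a nonempty set $I$ remains. Disjoint blocks $I_x\subseteq I$ can now be chosen greedily, and Step 2 does not need them to cover $I$.

## 4. Proof of Theorem 1

Repeatedly delete any nonterminal that has no rule, together with the rules that mention it. This preserves the language, so we may assume that every nonterminal has a rule. We may also assume $R\ne\emptyset$, since a one-element algebra recognizes the empty set.

### The serial invariant

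For a non-serial graph $H$, define a relation on $P\cup S\cup\{\bot\}$ by

$$\rho(H)=\{(y,\bot): H\in L(y)\}\ \cup\ \{(s,y): H\in L(p)\text{ for some rule } s\to p\circ y\}.$$

For a graph $G$ with serial components $H_1,\dots,H_k$, let $\rho(G)=\rho(H_1)\cdots\rho(H_k)$, composing relations from left to right. Then $\rho(G\circ G')=\rho(G)\rho(G')$ for all $G,G'$.

**Lemma 3.** *For every nonterminal $y$, we have $G\in L(y)$ if and only if $(y,\bot)\in\rho(G)$.*

*Proof.* Use induction on the number of serial components. For one component this is the definition. Otherwise write $G=H\circ G'$, where $H$ is the first component. Graphs in $L(p)$ are never serial. So $G\in L(y)$ if and only if some rule $y\to p\circ z$ has $H\in L(p)$ and $G'\in L(z)$. By induction, this says that $(y,z)\in\rho(H)$ and $(z,\bot)\in\rho(G')$ for some nonterminal $z$. No pair begins with $\bot$, so this is equivalent to $(y,\bot)\in\rho(G)$. ∎

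### The parallel invariant

Fix $p\in P$. Let $M_p$ be the commutative monoid with zero given by the following generators and relations. Each generator has a *label* in $S\cup\Sigma$.

- For each pumping rule $r=(p\to p\parallel s^\ell)$, take a generator $u_r$ with label $s$ and relation $u_r^{\ell}=1$.
- For each $t\in S\cup\Sigma$ that occurs $m\ge1$ times in total in the base rules of $p$, take a generator $v_t$ with label $t$ and relation $v_t^{m+1}=0$.

So a nonzero element of $M_p$ records the exponent of each $u_r$ modulo its $\ell$, and the exponent of each $v_t$ exactly. Let $F_p$ consist of the elements $v_{t_1}\cdots v_{t_k}$ for the base rules $p\to t_1\parallel\dots\parallel t_k$, including the rules $p\to a$. All these elements are nonzero.

For a non-parallel graph $H$, let $\mu_p(H)\subseteq M_p$ be the set of generators whose label $t$ satisfies $H\in L(t)$. For a graph $G$ with parallel components $H_1,\dots,H_k$, let $\mu_p(G)=\mu_p(H_1)\cdots\mu_p(H_k)$. Then $\mu_p(G\parallel G')=\mu_p(G)\mu_p(G')$ for all $G,G'$.

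**Lemma 4.** *We have $G\in L(p)$ if and only if $\mu_p(G)\cap F_p\neq\emptyset$.*

*Proof.* A derivation from $p$ applies some pumping rules of $p$ and then one base rule. Each resulting symbol of $S\cup\Sigma$ yields a non-parallel graph, that is, exactly one parallel component. So $G\in L(p)$ if and only if we can assign to each parallel component $H$ a generator, with a label $t$ satisfying $H\in L(t)$, so that:

- for each pumping rule $r=(p\to p\parallel s^\ell)$, the number of uses of $u_r$ is a multiple of $\ell$;
- the labels of the generators $v_t$ used, counted with multiplicity, form the right-hand side of a base rule of $p$.

Together, these conditions say exactly that the product of the assigned generators lies in $F_p$. ∎

### The algebra

The *profile* of $G$ is $h(G)=\big(\rho(G),(\mu_p(G))_{p\in P}\big)$. The profiles of $G$ and $G'$ determine the profiles of both compositions.

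- For $H=G\circ G'$ we have $\rho(H)=\rho(G)\rho(G')$. By Lemma 3, this tells us which nonterminals derive $H$. Since $H$ is neither parallel nor an edge, this determines every $\mu_p(H)$.
- For $H=G\parallel G'$ we have $\mu_p(H)=\mu_p(G)\mu_p(G')$. By Lemma 4, this tells us which $p\in P$ derive $H$, and no $s\in S$ does. Since $H$ is not serial, this determines $\rho(H)$.

Hence the profiles form an algebra, and $h$ is a homomorphism onto it. By Lemma 3 it recognizes the language: accept a profile if its relation contains $(y,\bot)$ for some axiom $y$.

### Its size

Let $X_p$ be the set of generators of $M_p$, and let $q_x$ be the exponent in the relation for $x$. (Generators with $\ell=1$ all equal $1$. This only helps the following estimates.)

We have $|X_p|\le|R|$: charge $u_r$ to $r$, charge $v_a$ to the rule $p\to a$, and charge $v_s$ to any rule of $s$.

We also have $\sum_x q_x\le N_p$. Indeed, a pumping rule has size greater than its $\ell$. A base rule with $k$ operands has size $2k$, and $m+1\le 2m$.

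By Lemma 2 with $w=N_p$, the map $\mu_p$ takes at most $2^{(|R|+1)N_p^2}$ values. Each $\rho(G)$ is a relation on a fixed set of size at most $|R|+1\le N$. So the number of profiles is at most

$$2^{N^2}\prod_{p\in P}2^{(|R|+1)N_p^2}\ \le\ 2^{(|R|+2)N^2}.$$

### Computing it

The profiles of edges can be read from the rules, because $a\in L(y)$ exactly when $y\to a$ is a rule. All letters absent from the grammar have the same profile. Since $|M_p|\le1+\prod_x q_x\le 1+2^{N_p}$, each operation on profiles takes time $2^{O(N)}$. Closing the profiles of edges under the two operations therefore produces the algebra and its accepting set in time $2^{O(|R|N^2)}$. This proves Theorem 1. ∎

## 5. Consequences

### The algebra of [2]

Theorem 2 of [2] is stated for one particular recognizer. Lemma 2 bounds that algebra too, directly from its definition.

The preprocessing in [2] adds at most one nonterminal for each pumping rule and each rule $p\to a$. It enlarges $S$ to a set $S'$ of size $m\le|S|+|R|$. For each $p$, certain members of $S'$ serve as variables, each subject to $s^q=0$ or $s^q=1$ with $q\le\theta+1$. The algebra has two kinds of elements.

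- A non-parallel graph is represented by a subset of $S'\times(S'\cup P\cup\{\bot\})$.
- A parallel graph with components $H_1,\dots,H_k$ is represented by a tuple indexed by $P$. Its entry at $p$ is the set, written as a sum, of nonzero reduced monomials $s_1\cdots s_k$ in the variables for $p$ with $H_i\in L(s_i)$.

Each such entry is a product of sets of variables, with $0$ removed. By Lemma 2 with $w=m(\theta+1)$, the number of elements is at most

$$2^{m(m+|P|+1)}+2^{|P|(m+1)m^2(\theta+1)^2}=2^{O(|P|(|S|+|R|)^3\theta^2)}.$$

This implies (1) for that algebra.

### Decision problems

**Corollary 5** ([2])**.** *The following problems are in EXPTIME: emptiness of the intersection of any number of regular grammars, and inclusion of the language of an arbitrary context-free SP-grammar in that of a regular grammar.*

*Proof.* For intersection, form the product of the algebras from Theorem 1. Its size is exponential in the total input size. Generate the subalgebra of images of graphs, and look for a tuple that is accepting in every coordinate.

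For inclusion, let $h$ be the profile map of the regular grammar. Compute the sets $h(L(y))$ for the nonterminals $y$ of the other grammar by least fixed-point iteration. In each round, evaluate every right-hand side for all choices of known profiles at its nonterminal occurrences. There are at most exponentially many rounds, and each takes exponential time. Inclusion holds if and only if every profile found for an axiom is accepting. ∎

Both problems are EXPTIME-hard by reductions from tree automata [1, 2]. Those reductions do not depend on the size bound.

## 6. A lower bound

The exponent $3$ in our bound $2^{O(N^3)}$ cannot be lowered below $5/2$.

**Proposition 6.** *There are regular grammars of arbitrarily large size $N$ over two letters for which every recognizer has $2^{\Omega(N^{5/2})}$ elements.*

*Proof.* Let $d\ge3$ be a power of $3$. Take the $d^2$ points and the $d^2$ non-vertical lines of the affine plane over $\mathbb F_d$. Each line has $d$ points, and two lines share at most one point. Take also $d^2$ *markers*. Identify these $n=3d^2$ objects with nonterminals $s_1,\dots,s_n\in S$, and use the rules

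$$p_a\to a,\qquad p_*\to a,\qquad p_*\to b,\qquad s_0\to a,\qquad s_0\to p_*\circ s_0,$$

$$s_1\to p_a\circ s_0,\qquad s_{i+1}\to p_*\circ s_i\quad(1\le i<n).$$

For $T\subseteq\{s_1,\dots,s_n\}$, let $H_T$ be the path with $n+1$ edges whose last letter is $a$ and whose $i$th letter, for $i\le n$, is $a$ exactly when $s_i\in T$. For $1\le i\le n$, we have $H_T\in L(s_i)$ if and only if $s_i\in T$.

The only axiom is a further nonterminal $p$. It has a pumping rule $p\to p\parallel\lambda^3$ for each line $\lambda$. It has one base rule, containing each point and each marker once. The grammar has size $N=\Theta(d^2)$.

There are $d^5$ triples $(\lambda,x,z)$ with $\lambda$ a line, $x$ a point on $\lambda$ and $z$ a marker. For a set $f$ of such triples, let $G_f$ have one parallel component for each incident pair $(\lambda,x)$. This component is $H_T$ with

$$T=\{\lambda,x\}\cup\{z:(\lambda,x,z)\in f\}.$$

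Fix a triple $(\lambda,x,z)$. Let $W$ consist of $z$ and the $d-1$ points of $\lambda$ other than $x$. Let $C$ be the parallel composition of the paths $H_{\{t\}}$ over all points and markers $t\notin W$. We claim that

$$G_f\parallel C\in L(p)\iff(\lambda,x,z)\in f. \tag{2}$$

In any derivation, $C$ uses up the symbols of the base rule outside $W$. So each symbol of $W$ derives one component of $G_f$, and every other component is derived from its own line. Since $3$ divides $d$, the symbols of $W$ must take a multiple of $3$ of the $d$ components belonging to each line.

On a line other than $\lambda$ they can take at most two: one by $z$ and one by the intersection point. So they take none. Hence the $d$ symbols of $W$ take the $d$ components belonging to $\lambda$. Each point $x'\in W$ must take $(\lambda,x')$, so $z$ takes $(\lambda,x)$. This requires $(\lambda,x,z)\in f$. Conversely, if $(\lambda,x,z)\in f$, this assignment gives a derivation. This proves (2).

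By (2), the $2^{d^5}$ graphs $G_f$ have distinct images in every recognizer. ∎

The optimal exponent therefore lies between $5/2$ and $3$. We leave its exact value open.
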